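\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\mb}[1]{\mathbf{#1}}
\renewcommand{\H}{\mathbf{H}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{The Degrees of Freedom of the MIMO Y-channel\\ Beyond Three Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The degrees of freedom (DoF) of the MIMO Y-channel with four users are
determined for any numbers of antennas at the users and at the relay. The
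formula contains the known results for three arbitrary users and for four
identical users. For any number of users, it is shown that
$2N\bar M/(N+\bar M)$ DoF are achievable when $N<\bar M$. Here $N$ is the
number of relay antennas, and $\bar M$ is the total number of user antennas
after the largest user is limited to the sum of the others. With $M$ antennas
per user, this tends to the optimal value $2N$ as users are added, while
earlier schemes stay at or below $N+2M$. The converse uses cut-set and
genie-aided bounds. For the achievability, almost every constant channel is
shown to imitate a time-varying channel whose states can be matched to each
other by design.
\end{abstract}

\section{Introduction}
In a multi-way relay channel, each user knows part of what the relay hears.
The relay can therefore forward sums of signals and serve two messages with
one dimension. The question is how many such sums it can obtain and deliver.

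The Y-channel, in which each user has a private message for every other user,
was introduced for three users by Lee {\it et al.} \cite{LLC}. Chaaban, Ochs,
and Sezgin \cite{COS} proved that with $M_1\geq M_2\geq M_3$ user antennas and
$N$ relay antennas it has $\min\{2M_2+2M_3,M_1+M_2+M_3,2N\}$ DoF. Its DoF
region was found in \cite{LYT}, and that of the two-pair relay channel in
\cite{LTY}.

Less is known for $K>3$ users. With unequal antenna numbers, the DoF were
found in certain regimes in \cite{TY}. For four users with $M$ antennas each,
the DoF region for $N\leq M$ is given in \cite{COS2}, and Wang \cite{Wang}
found the spatially normalized DoF for all $M$ and $N$. For $K$ such users,
Liu and Tao \cite{LT1,LT2} gave bounds which meet when
$N/M\leq2+\frac{4}{K(K-1)}$ or $N/M\geq K-2$. Between these ranges, the gap can
approach a factor of two. For fixed $M$ and $N$, their upper bound tends to
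$2N$ as $K\to\infty$, while the DoF achieved in \cite{LT2}, and the
large-$K$ limit achieved in \cite{WY}, are at most $N+2M$.

This paper makes two contributions. The first is the exact DoF of the
four-user channel for all $(M_1,M_2,M_3,M_4,N)$. The second is a lower bound
for all $K$ and all antenna numbers, which closes the above gap as
$K\to\infty$. The converse extends the genie arguments of
\cite{COS,Wang,LT1}, with unequal antenna numbers and adaptive encoders. The
four-user scheme is a form of the generalized signal alignment of \cite{LT1}
(see also \cite{Wang}). The $K$-user scheme matches channel states, an idea
taken from ergodic interference alignment \cite{NGJV}. Both are carried over to
constant channels by polynomial interpolation on top of real interference
alignment \cite{MGMK}, which uses monomials as in \cite{CJ} and was applied to
computing at relays in \cite{NW}.

We write $(\cdot)^\dagger$ for the transpose (without conjugation),
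$\G^{\#}$ for the pseudo-inverse of $\G$, $\x^n$ for
$(\x(1),\dots,\x(n))$, and $(x)^+$ for $\max\{x,0\}$. Section \ref{Sec:Model}
gives the model and the theorems. Section \ref{Sec:UB} proves the upper bounds
and Section \ref{Sec:LB} the lower bounds. Section \ref{Sec:Disc} gives
examples and states what remains open.

\section{System Model}\label{Sec:Model}
There are $K\geq2$ users with $M_1\geq\dots\geq M_K$ antennas and a relay with
$N$ antennas. All nodes are full-duplex and have power $P$. For a set $\cS$ of
users, let $M_\cS=\sum_{j\in\cS}M_j$, and let $M_\Sigma$ be the sum over all
users. At time $i$, the relay and user $j$ receive
\begin{align}
\y_r(i)=\sum_{k=1}^K\H_k\x_k(i)+\z_r(i),\qquad
\y_j(i)=\D_j\x_r(i)+\z_j(i).
\end{align}
All signals are real, and the noise vectors are independent
$\mathcal{N}(\mb 0,\I)$. The matrices $\H=[\H_1\cdots\H_K]$ and
$\D=[\D_1^\dagger\cdots\D_K^\dagger]^\dagger$ are constant and known to all
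nodes. Each is drawn from a distribution with a density. They may be dependent,
so $\D=\H^\dagger$ is allowed. All results hold almost surely.

User $j$ has a message $m_{jk}$ of rate $R_{jk}$ for each user $k\neq j$. The
messages are independent and uniform. We denote those sent by user $j$ by
$m_{j*}$ and those it wants by $m_{*j}$. A star in a rate or a DoF denotes the
corresponding sum. The signal $\x_j(i)$ is a function of $(m_{j*},\y_j^{i-1})$,
and $\x_r(i)$ is a function of $\y_r^{i-1}$. User $j$ decodes from
$(m_{j*},\y_j^n)$. The DoF region is the closure of the set of tuples
$d_{jk}=\lim_{P\to\infty}R_{jk}/\rho$ with achievable rates, where
$\rho=\frac12\log P$. The sum-DoF $d_\Sigma$ is the maximum of
$\sum_{j\neq k}d_{jk}$ over this region.

\begin{theorem}\label{Thm:4}
Let $K=4$ and $c_{jk}=\max\{N,M_j+M_k\}$. Then
\begin{align}\label{Eq:4}
d_\Sigma=\min\Big\{2N,\ 2(M_2+M_3+M_4),\ \min_{1\leq l\leq4}A_l,\
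\min_{\cS\subseteq\{1,2,3,4\}}B_\cS\Big\},
\end{align}
where
\begin{align*}
A_l=\frac12\Big(M_l+\sum_{\substack{j<k\\ j,k\neq l}}c_{jk}\Big),\qquad
B_\cS=\frac{2}{2+3|\cS|}\Big(\sum_{j\notin\cS}M_j
+\sum_{j\in\cS}\sum_{k\neq j}c_{jk}\Big).
\end{align*}
Moreover, a tuple with $d_{jk}=d_{kj}\geq0$ and $J=\sum_{j<k}d_{jk}$ lies in
the DoF region if and only if
\begin{align}\label{Eq:Poly}
d_{j*}\leq M_j,\qquad J\leq N,\qquad J+d_{jk}\leq c_{jk}
\qquad\text{for all }j\neq k.
\end{align}
\end{theorem}

\begin{remark}
If $M_4=0$, the last condition in \eqref{Eq:Poly} follows from the other two,
and maximizing $2J$ gives the theorem of \cite{COS}. If all $M_j=M$, then
\eqref{Eq:4} equals $\min\{2N,4M,\frac{12}{7}\max\{N,2M\}\}$, the value in
\cite{Wang,LT2}. No spatial normalization is needed here.
\end{remark}

\begin{theorem}\label{Thm:K}
Let $K$ be arbitrary and $\bar M=\min\{M_\Sigma,2(M_\Sigma-M_1)\}$. If
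$N\geq\bar M$, then $d_\Sigma=\bar M$. Otherwise,
\begin{align}\label{Eq:K}
\frac{2N\bar M}{N+\bar M}\leq d_\Sigma\leq
\min\Big\{\bar M,\ 2N,\ \frac{2N+\sqrt{NM_1}}{1+(N/M_\Sigma)^2}\Big\}.
\end{align}
In particular, for fixed $N$, $d_\Sigma\to2N$ as the number of users with at
least one antenna grows.
\end{theorem}

In the schemes below, the users encode without their received signals. Hence
feedback from the relay does not increase the sum-DoF with four users, as was
observed in \cite{COS} for three.

\section{Upper Bounds}\label{Sec:UB}
Below, $\varepsilon_n\to0$ as $n\to\infty$, and $\mathcal{O}(1)$ is bounded
uniformly in $n$ and $P\geq1$. Let $Z=(\z_1^n,\dots,\z_K^n)$. We use two facts.
\begin{itemize}
\item[(F1)] The pair $(\y_r^{i-1},Z)$ determines $\y_j^i$ for every $j$. So
$\x_j(i)$ is a function of $(m_{j*},\y_r^{i-1},Z)$, and $m_{*j}$ can be decoded
from $(m_{j*},\y_r^n,Z)$.
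\item[(F2)] Let $\mb v(i)$ be $\mb A\x(i)$ plus noise of bounded variance, where
$\mb A$ is fixed and $\x$ has average power $\mathcal{O}(P)$. Then
$h(\mb v^n)\leq n\rho\rank\mb A+n\mathcal{O}(1)$. This is the Gaussian entropy
bound in an orthonormal basis adapted to the range of $\mb A$.
\end{itemize}

\subsection{Cut-set Bounds}
Given $Z$ and all other messages, $m_{j*}$ can be decoded from $\y_r^n$, and
the signals of the other users can be subtracted. Thus
$n(R_{j*}-\varepsilon_n)\leq h((\H_j\x_j+\z_r)^n)-h(\z_r^n)$. Also,
$n(R_{*j}-\varepsilon_n)\leq h(\y_j^n)-h(\z_j^n)$. By (F2),
\begin{align}\label{Eq:Cut}
d_{j*}\leq M_j,\qquad d_{*j}\leq M_j.
\end{align}
Summing gives $d_\Sigma\leq M_\Sigma$. Every message is sent or wanted by a
user other than user 1, so $d_\Sigma\leq2(M_\Sigma-M_1)$ as well. Hence
$d_\Sigma\leq\bar M$.

\subsection{Genie-aided Bounds}
The first bound comes from the uplink. For equal antenna numbers, bounds of
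this form appear in \cite{Wang,LT1}.

\begin{lemma}\label{Lem:Up}
For every set $\cS$ of users and every linear order $\prec$ of the other users,
\begin{align}
\sum_{j\in\cS}d_{j*}+\sum_{k,l\notin\cS,\ l\prec k}d_{kl}\leq\max\{N,M_\cS\}.
\end{align}
\end{lemma}
\begin{proof}
Let $m_\cS$ and $m_{\mathcal A}$ be the messages counted in the first and the
second sum, with total rates $R_\cS$ and $R_{\mathcal A}$. Let $m_{\mathcal G}$
be all remaining messages. Given $(m_{\mathcal G},\y_r^n,Z)$, run the decoders
of the users outside $\cS$ in the order $\prec$. When a user's turn comes, each
of its own messages is in $m_{\mathcal G}$ or has already been decoded. So
\begin{align}\label{Eq:Up1}
n(R_{\mathcal A}-\varepsilon_n)\leq I(m_{\mathcal A};\y_r^n|m_{\mathcal G},Z).
\end{align}
By (F2), this settles the case $\cS=\emptyset$.

Otherwise, put $\Omega=(m_{\mathcal A},m_{\mathcal G},Z)$ and
$\G=[\H_j]_{j\in\cS}$. Fix $\theta>0$ such that $\I-\theta\G\G^\dagger$ is
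positive definite. We may write $\z_r=\mb n_0+\sum_{j\in\cS}\H_j\mb n_j$ with
independent $\mb n_j\sim\mathcal{N}(\mb 0,\theta\I)$ and
$\mb n_0\sim\mathcal{N}(\mb 0,\I-\theta\G\G^\dagger)$, whose densities we call
$\phi_j$ and $\phi_0$. The genie provides $\s_j=\x_j+\mb n_j$ for $j\in\cS$,
which we stack as $\s=\x_\cS+\mb n_\cS$. Given $(m_\cS,\Omega)$, the density of
$(\s^n,\y_r^n)$ is
\begin{align*}
\prod_{i=1}^n\Big[\phi_0\Big(\y_r(i)-\G\s(i)-\sum_{k\notin\cS}\H_k\x_k(i)\Big)
\prod_{j\in\cS}\phi_j\big(\s_j(i)-\x_j(i)\big)\Big].
\end{align*}
Fix $(\s^n,\y_r^n,\Omega)$. By (F1), the factors $\phi_0$ do not depend on
$m_\cS$, and the factors $\phi_j$ depend on it only through $m_{j*}$. The
$m_{j*}$, $j\in\cS$, are therefore conditionally independent. So
$H(m_{j*}|\s^n,\y_r^n,\Omega)$ is unchanged if we also condition on all other
messages, and then it is at most $n\varepsilon_n$ by (F1). Consequently,
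\begin{align}\label{Eq:Up2}
n(R_\cS-\varepsilon_n)\leq I(m_\cS;\y_r^n|\Omega)+I(m_\cS;\s^n|\y_r^n,\Omega).
\end{align}
The last term equals $h(\s^n|\y_r^n,\Omega)-nh(\mb n_\cS|\z_r)$, and
$h(\mb n_\cS|\z_r)$ is a finite constant. The pair $(\y_r^n,\Omega)$ determines
$\G\x_\cS+\z_r$ at all times, and
\begin{align*}
\s-\G^{\#}(\G\x_\cS+\z_r)=(\I-\G^{\#}\G)\x_\cS+\mb n_\cS-\G^{\#}\z_r .
\end{align*}
The matrix $\I-\G^{\#}\G$ has rank $(M_\cS-N)^+$. By (F2), the last term of
\eqref{Eq:Up2} is at most $n\rho(M_\cS-N)^++n\mathcal{O}(1)$. The other two
terms in \eqref{Eq:Up1} and \eqref{Eq:Up2} add up to
$I(m_{\mathcal A},m_\cS;\y_r^n|m_{\mathcal G},Z)\leq n\rho N+n\mathcal{O}(1)$.
\end{proof}

With unequal users, we also need the mirror image of this bound, which comes
from the downlink.

\begin{lemma}\label{Lem:Down}
For distinct users $j,k,l,l'$, we have
$d_{*j}+d_{*k}+d_{ll'}\leq\max\{N,M_j+M_k\}$.
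\end{lemma}
\begin{proof}
Let $\Omega$ consist of all messages except $m_{ll'}$. It contains $m_{j*}$ and
$m_{*j}$, so
\begin{align*}
n(R_{*j}-\varepsilon_n)\leq I(m_{*j};\y_j^n|m_{j*})
\leq n\rho M_j-h(\y_j^n|\Omega)+n\mathcal{O}(1),
\end{align*}
and the same holds for $k$. Moreover,
\begin{align*}
n(R_{ll'}-\varepsilon_n)&\leq I(m_{ll'};\y_j^n,\y_k^n,\y_{l'}^n|\Omega)\\
&\leq h(\y_j^n|\Omega)+h(\y_k^n|\Omega)+h(\y_{l'}^n|\y_j^n,\y_k^n)
+n\mathcal{O}(1).
\end{align*}
Let $\mb E=[\D_j^\dagger\ \D_k^\dagger]^\dagger$. Subtracting
$\D_{l'}\mb E^{\#}[\y_j^\dagger\ \y_k^\dagger]^\dagger$ from $\y_{l'}$ leaves
$\D_{l'}(\I-\mb E^{\#}\mb E)\x_r$ plus noise. By (F2), the last entropy is at
most $n\rho(N-M_j-M_k)^++n\mathcal{O}(1)$. Adding the three inequalities proves
the lemma.
\end{proof}

\subsection{Combining the Bounds}
\subsubsection{Any number of users}
Lemma \ref{Lem:Up} with $\cS=\emptyset$, applied to an order and to its
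reverse, gives $d_\Sigma\leq2N$. Next, let $\alpha=N/M_\Sigma<1$. Put each user
in $\cS$ independently with probability $\alpha$, and choose $\prec$ uniformly.
Each message is counted in Lemma \ref{Lem:Up} with probability
$\alpha+(1-\alpha)^2/2=(1+\alpha^2)/2$. The variable $M_\cS$ has mean $N$ and
variance at most $\alpha\sum_jM_j^2\leq NM_1$. Therefore
\begin{align*}
\tfrac12(1+\alpha^2)d_\Sigma\leq N+\tfrac12\mathbb{E}|M_\cS-N|
\leq N+\tfrac12\sqrt{NM_1}.
\end{align*}
This completes the converse of Theorem \ref{Thm:K}.

\subsubsection{Four users}
Take any tuple in the DoF region, and let $\{j,k,l,l'\}=\{1,2,3,4\}$. Lemma
\ref{Lem:Up} gives $d_{j*}+d_{k*}+d_{l'l}\leq c_{jk}$. When we add Lemma
\ref{Lem:Down}, the messages $m_{jk}$ and $m_{kj}$ are counted twice and every
other message once. Together with \eqref{Eq:Cut} and $d_\Sigma\leq2N$, this
shows that the tuple $\frac12(d_{jk}+d_{kj})$ satisfies \eqref{Eq:Poly}. So
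\eqref{Eq:Poly} is necessary, and $d_\Sigma$ is at most the maximum of $2J$
under \eqref{Eq:Poly}.

We now show that this maximum is the right side of \eqref{Eq:4}. Fix
$J\in[0,N]$. It is attained in \eqref{Eq:Poly} if and only if the maximum of
$\sum_{j<k}d_{jk}$ subject to $d_{j*}\leq M_j$ and $0\leq d_{jk}\leq c_{jk}-J$
is at least $J$, since a solution can be scaled down. By linear programming
duality, this means that
\begin{align*}
\Phi(\lambda)=\sum_j\lambda_jM_j+\sum_{j<k}(1-\lambda_j-\lambda_k)^+(c_{jk}-J)
\geq J\qquad\text{for all }\lambda\in[0,1]^4 .
\end{align*}
The hyperplanes $\lambda_j+\lambda_k=1$ cut the cube into cells on which $\Phi$
is affine. The vertices of these cells lie in $\{0,\frac12,1\}^4$, so only
these points have to be checked. Three types give the terms of \eqref{Eq:4}.
\begin{itemize}
\item If $\lambda$ is $0$ on $\cS$ and $\frac12$ elsewhere, the condition is
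$2J\leq B_\cS$. For $\cS=\emptyset$ it reads $2J\leq M_\Sigma$.
\item If $\lambda$ is the $l$-th unit vector, the condition is $2J\leq A_l$.
\item If $\lambda$ has one zero and three ones, the strongest condition is
$J\leq M_2+M_3+M_4$.
\end{itemize}
These imply the rest. If $\lambda$ has no zero, then
$\Phi\geq M_\Sigma/2\geq J$. Up to permutation, four points are left. At
$(0,0,1,1)$ and $(0,\frac12,\frac12,1)$, the inequality $c_{jk}\geq M_j+M_k$
gives $\Phi\geq M_\Sigma-J\geq J$. At $(0,\frac12,1,1)$ and $(0,0,\frac12,1)$,
$\Phi$ is affine as the entry $\frac12$ varies over $[0,1]$, and both endpoints
have been covered.

\section{Achievability}\label{Sec:LB}
We first reduce the problem to linear algebra over a noiseless time-varying
channel. We then solve the reduced problem for four users and for $K$ users.

\subsection{Imitating a Time-varying Channel}
Let $\delta_{jk}=\delta_{kj}$ be nonnegative integers. We say that a tuple
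$(\H(1),\dots,\H(T))$ of complex $N\times M_\Sigma$ matrices \emph{supports}
$\delta$ if there are $M_j\times\delta_{jk}$ pre-coding matrices $\V_{jk}(t)$
and $\delta_{jk}\times N$ post-coding matrices $\N_{jk}(t)=\N_{kj}(t)$ with
\begin{align}\label{Eq:Supp}
\sum_{t=1}^T\N_{ll'}(t)\H_j(t)\V_{jk}(t)=
\begin{cases}\I,&\{l,l'\}=\{j,k\},\\ \mb 0,&\text{otherwise.}\end{cases}
\end{align}
In words, if user $j$ sends $\sum_k\V_{jk}(t)\mb u_{jk}$ in slot $t$, the relay
can linearly recover all sums $\mb w_{jk}=\mb u_{jk}+\mb u_{kj}$. Transposing
\eqref{Eq:Supp} gives a downlink scheme for the channels $\H(t)^\dagger$. The
relay sends $\sum_{l<l'}\N_{ll'}(t)^\dagger\mb w_{ll'}$. User $j$ multiplies by
$\V_{jk}(t)^\dagger$ and sums over $t$, which gives $\mb w_{jk}$ and hence
$\mb u_{kj}$.

\begin{lemma}\label{Lem:Sim}
Fix $T$ and $\delta$. Suppose that for every nonzero polynomial $f$ on
$\mathbb{C}^{N\times M_\Sigma}$, some tuple supporting $\delta$ has
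$f(\H(t))\neq0$ for all $t$. Then $(\delta_{jk}/T)$ lies in the DoF region of
the constant real channel almost surely.
\end{lemma}

The hypothesis asks each state to be generic on its own. It allows any
dependence between the $T$ states.

\begin{proof}
Let $\mb X$ be an $N\times M_\Sigma$ matrix of indeterminates. Fix a degree
$g$. Let $L$ and $L'$ be the numbers of monomials in the entries of $\mb X$ of
degree at most $g$ and at most $g+1$. Then $L/(L'+2)\to1$ as $g\to\infty$.

\emph{Step 1: Interpolation points.} We choose supporting tuples
$(\H^{a}(t))_{t=1}^T$, $a=1,\dots,L$, such that for each $t$ a polynomial of
degree at most $g$ can take arbitrary values at $\H^1(t),\dots,\H^L(t)$.
Suppose that fewer than $L$ tuples have been chosen. For each $t$, take a
nonzero $f_t$ of degree at most $g$ which vanishes at the $t$-th entries of
these tuples. Choose the next tuple by applying the hypothesis to
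$\prod_tf_t$. This raises the rank of each of the $T$ evaluation maps by one.

\emph{Step 2: A finite field.} Regard the $L$ tuples, their coding matrices,
and the inverses of the $T$ interpolation determinants as unknowns. They
satisfy a finite system of polynomial equations with integer coefficients. The
system is solvable over $\mathbb{C}$, and hence over a number field by the
Nullstellensatz. For every large prime $p$, reduction modulo a prime ideal
above $p$ gives a solution over $\mathbb{F}_q$, where $q=p^\kappa$ and $\kappa$
is at most the degree of the number field. From now on, $\H^a(t)$ and the
coding matrices denote this solution.

\emph{Step 3: Sending polynomials.} Each user antenna selects a polynomial
$\xi$ of degree at most $g$ with coefficients in $\{0,\dots,p-1\}$. It sends
the real number $p^{L'+1}\xi(\H)$, where $\H$ is the actual channel. Let $\bxi$
be the vector of these polynomials. Each relay antenna receives
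$p^{L'+1}\eta(\H)$ plus noise, where $\eta$ is the corresponding entry of
$\mb X\bxi$. It has degree at most $g+1$ and integer coefficients of size
$\mathcal{O}(p)$.

Kleinbock and Margulis \cite{KM} proved that if real analytic functions on a
domain are linearly independent together with the constant $1$, then their
vector of values is not very well approximable at almost every point. Applied
to the $L'-1$ nonconstant monomials, this gives, for almost every $\H$, a
constant $c>0$ such that
\begin{align*}
|\eta(\H)|\geq c\,\|\eta\|^{-L'}
\end{align*}
for all nonzero integer polynomials $\eta$ of degree at most $g+1$. Here
$\|\eta\|$ is the largest absolute value of a coefficient. So the noiseless
received values of distinct polynomials differ by at least a constant times
$p$. The relay thus recovers $\mb X\bxi$ with error probability tending to zero
as $p\to\infty$. In the downlink, the relay evaluates its $N$ polynomials at
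$\D^\dagger$, and each user recovers its entries of $\mb X^\dagger\bxi$ in the
same way.

The power is $\mathcal{O}(p^{2L'+4})$. By Bertrand's postulate, we can choose
$p$ with $\log p=\rho/(L'+2)-\mathcal{O}(1)$. The receivers reduce modulo $p$.
By expanding coefficients in a basis of $\mathbb{F}_q$ over $\mathbb{F}_p$,
$\kappa$ channel uses realize the maps $\bxi\mapsto\mb X\bxi$ and
$\bxi\mapsto\mb X^\dagger\bxi$ over $\mathbb{F}_q$.

\emph{Step 4: Running $L$ schemes at once.} A frame has $T$ blocks of $\kappa$
channel uses. In block $t$, each user antenna selects the polynomial whose
value at $\H^a(t)$ is the symbol it would send in slot $t$ of the $a$-th
scheme, for all $a$. The relay evaluates $\mb X\bxi$ at $\H^a(t)$ and gets
$\H^a(t)\bxi(\H^a(t))$, which is its observation in that slot. It therefore
obtains all sums of all $L$ schemes. During the next frame, it delivers them by
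running the transposed schemes in the same way, while the users send new
symbols.

Each frame carries $L\delta_{jk}$ symbols of $\mathbb{F}_q$ from user $j$ to
user $k$, with error probability $P_e\to0$ as $P\to\infty$. With independent
uniform symbols, this link is memoryless across frames. By Fano's inequality,
its mutual information is at least $(1-P_e)L\delta_{jk}\log q-1$. Independent
random outer codes thus achieve $d_{jk}=\frac{L}{L'+2}\cdot\frac{\delta_{jk}}T$
for all $j\neq k$ simultaneously. Letting $g\to\infty$ proves the lemma.
\end{proof}

\subsection{Four Users}
We begin with integer DoF and a single slot.

\begin{lemma}\label{Lem:Open}
If the integers $\delta_{jk}=\delta_{kj}\geq0$ satisfy \eqref{Eq:Poly}, then all
matrices in some nonempty open subset of $\mathbb{C}^{N\times M_\Sigma}$
support $\delta$ with $T=1$.
\end{lemma}
\begin{proof}
We construct one supporting channel and then perturb it. Put
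$e_{jk}=(J+\delta_{jk}-N)^+$. By \eqref{Eq:Poly},
$0\leq\delta_{jk}-e_{jk}\leq N-J$, and $M_j+M_k-e_{jk}\geq N$ whenever
$e_{jk}>0$.

Split the $N$ coordinates into a block of size $\delta_{jk}$ for each pair
$\{j,k\}$ and a spare block of size $N-J$. Let $\N_{jk}$ select the block of
$\{j,k\}$. For $j<k$, let $\F_{jk}=\N_{jk}^\dagger$, and obtain $\F_{kj}$ from
$\F_{jk}$ by adding distinct unit vectors of the spare block to its last
$\delta_{jk}-e_{jk}$ columns. All pairs use the same spare block. The matrices
$\F_j=[\F_{jk}]_{k\neq j}$ have $\delta_{j*}\leq M_j$ columns and the following
properties.
\begin{itemize}
\item[(a)] The first $e_{jk}$ columns of $\F_{jk}$ and $\F_{kj}$ agree.
\item[(b)] $\rank[\F_j\ \F_k]=\delta_{j*}+\delta_{k*}-e_{jk}$.
\item[(c)] $\N_{ll'}[\F_j\ \F_k]=\mb 0$ when $\{j,k,l,l'\}=\{1,2,3,4\}$.
\item[(d)] The square matrix $\mb C_j$ formed by stacking $\N_{jk}\F_j$,
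$k\neq j$, is the identity.
\end{itemize}
For (b), note that $[\F_{jk}\ \F_{kj}]$ has rank $2\delta_{jk}-e_{jk}$. Each of
the other four submatrices of $[\F_j\ \F_k]$ is the identity on a block of
coordinates on which all remaining columns vanish.

Complete $\F_j$ with generic columns to an $N\times M_j$ matrix $\H_j$, and let
$\V_j=[\V_{jk}]_{k\neq j}$ select its first $\delta_{j*}$ columns, so that
$\F_j=\H_j\V_j$. Properties (c) and (d) are exactly \eqref{Eq:Supp}. If
$e_{jk}>0$, then (b) gives $\rank[\H_j\ \H_k]=\min\{N,M_j+M_k-e_{jk}\}=N$.

Now let $\H'$ be any matrix close enough to $\H$. Recall that null spaces vary
continuously among matrices of equal rank. If $e_{jk}>0$, then
$[\H_j',\,-\H_k']$ still has rank $N$. So we can slightly change the first
$e_{jk}$ columns of $\V_{jk}$ and $\V_{kj}$ so that $\F_j'=\H_j'\V_j'$ and
$\F_k'=\H_k'\V_k'$ satisfy (a). Different pairs involve different columns, so
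this can be done for all pairs. Then (b) persists: the rank cannot rise because
of (a), and it cannot fall under a small perturbation. Hence there are
$\N_{ll'}'$ close to $\N_{ll'}$ which satisfy (c). The resulting $\mb C_j'$ are
close to the identity and thus invertible. Replacing $\V_j'$ by
$\V_j'(\mb C_j')^{-1}$ restores (d) and preserves (c). So $\H'$ supports
$\delta$.
\end{proof}

For fractional DoF, Lemma \ref{Lem:Open} applies to the channel with $T$ times
as many antennas at each node. Using $T$ slots, however, gives only
block-diagonal matrices of that size. With four users, this turns out to be no
restriction.

The tuple $(\H_1,\dots,\H_4)$ is a representation of the quiver with four
arrows into one vertex, with dimension vector $\nu=(N;M_1,\dots,M_4)$. Two
representations are isomorphic if they differ by changes of basis at the five
nodes, and direct sums are block-diagonal channels. The Tits form of this
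quiver is
\begin{align}\label{Eq:Tits}
\tau(\nu)=N^2+\sum_jM_j^2-N\sum_jM_j=\sum_{j=1}^4(M_j-N/2)^2\geq0.
\end{align}
We use two results on complex representations of quivers without oriented
cycles. By Kac \cite{Kac}, every $\nu$ has a unique \emph{canonical
decomposition} $\nu=\sum_a\beta_a$ such that all representations in a nonempty
Zariski-open set are direct sums of indecomposables with dimension vectors
$\beta_a$. By Schofield \cite[Theorem 3.8]{Sch}, the canonical decomposition of
$T\nu$ is obtained by repeating $\beta_a$ $T$ times if $\tau(\beta_a)\geq0$,
and by replacing it with $T\beta_a$ otherwise. By \eqref{Eq:Tits}, the second
case never occurs here. Grouping the summands, we see that a dense set of
channels of dimension $T\nu$ are isomorphic to block-diagonal channels with $T$
blocks of dimension $\nu$.

Now take a rational tuple $(d_{jk})$ satisfying \eqref{Eq:Poly}, and choose $T$
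such that $\delta=Td$ is integral. Lemma \ref{Lem:Open}, applied with dimension
$T\nu$, gives a nonempty open set of channels supporting $\delta$. Changes of
basis preserve both openness and support. So there is such an open set which
contains a block-diagonal channel, and hence all nearby block-diagonal
channels. A block-diagonal channel supports $\delta$ exactly when the tuple of
its blocks does. Thus the supporting tuples $(\H(1),\dots,\H(T))$ contain a
nonempty open set. For $f\neq0$, the polynomial $\prod_tf(\H(t))$ cannot vanish
on all of this set, so Lemma \ref{Lem:Sim} applies.

Rational points are dense in the polytope \eqref{Eq:Poly}, and the DoF region
is closed. This proves Theorem \ref{Thm:4}.

\subsection{Any Number of Users}\label{Sec:LBK}
If $M_1>M_\Sigma-M_1$, switch off the excess antennas of user 1. This leaves
$\bar M$ antennas, of which user 1 has the largest share, $\mu\leq\bar M/2$.
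Number them user by user and put $\sigma(a)=a+\mu$, with antenna indices taken
modulo $\bar M$. Then $a$ and $\sigma(a)$ always belong to different users.

If $N\geq\bar M$, antenna $a$ sends one stream to antenna $\sigma(a)$. The
relay decodes and forwards, with zero-forcing in both hops. This achieves
$\bar M$ DoF.

Now let $N<\bar M$. Antenna $a$ holds two row vectors $\mb p_a$ and $\mb q_a$
of $N$ symbols each, and $\mb q_a$ is to be exchanged for $\mb p_{\sigma(a)}$.
This defines symmetric integers $\delta_{jk}$ with
$\sum_{j\neq k}\delta_{jk}=2N\bar M$. Stack the vectors into $\bar M\times N$
matrices $\mb P$ and $\mb Q$, and let $\mb\Pi$ be the permutation matrix for
which row $a$ of $\mb\Pi\mb P$ is $\mb p_{\sigma(a)}$. The relay needs
\begin{align*}
\mb W=\mb Q+\mb\Pi\mb P .
\end{align*}
We deliver it in $T=N+\bar M$ slots, whose states all depend on one matrix
$\mb B\in\mathbb{C}^{N\times\bar M}$.

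In $N$ of the slots, the state is $\mb B$ and the users send the columns of
$\mb P$. The relay learns $\mb B\mb P$.

Index the other slots by $t=1,\dots,\bar M$. Let
$\mb v_t=(1,t,\dots,t^{N-1})^\dagger$. Let $\G_t$ be the diagonal matrix with
entries $\frac12$ in the positions $\mathcal{I}_t=\{t+1,\dots,t+N\}$ and zeros
elsewhere. Since $\G_t\mb\Pi$ has spectral norm $\frac12$, the matrix
$\I-\G_t\mb\Pi$ is invertible. The state and the transmit vector in slot $t$
are
\begin{align}
\H(t)=\mb B(\I-\G_t\mb\Pi)^{-1},\qquad \x(t)=(\mb P+\G_t\mb Q)\mb v_t .
\end{align}
Each antenna uses only its own symbols, because $\G_t$ is diagonal. From
$\mb P+\G_t\mb Q=(\I-\G_t\mb\Pi)\mb P+\G_t\mb W$, we get
\begin{align}\label{Eq:Key}
\H(t)\x(t)=\mb B\mb P\mb v_t+\H(t)\G_t\mb W\mb v_t .
\end{align}
The relay knows the first term and removes it. Suppose that for each $t$ the
$N$ columns of $\H(t)$ indexed by $\mathcal{I}_t$ are independent. Then the
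relay obtains $\mb w_a\mb v_t$ for all $a\in\mathcal{I}_t$, where $\mb w_a$ is
row $a$ of $\mb W$. Each $a$ lies in $N$ of the sets $\mathcal{I}_t$, and the
corresponding $\mb v_t$ form an invertible Vandermonde matrix. So the relay
recovers $\mb W$, and the $T$ states support $\delta$.

Each of the $T$ states is an invertible linear function of $\mb B$. Hence the
required $N\times N$ minors, and the values of any $f\neq0$ at the $T$ states,
are nonzero polynomials in $\mb B$. Some $\mb B$ makes all of them nonzero. By
Lemma \ref{Lem:Sim}, $2N\bar M/(N+\bar M)$ DoF are achievable. This proves
Theorem \ref{Thm:K}.

\section{Discussion}\label{Sec:Disc}
We illustrate the results with examples. For $(M_1,M_2,M_3,M_4,N)=(2,1,1,1,3)$,
the natural extension $\min\{\bar M,2N\}$ of the three-user formula gives $5$,
but the channel has $B_{\{1\}}=24/5$ DoF. For $(5,5,5,2,10)$, it gives $17$,
but the channel has $A_4=16$ DoF. Lemma \ref{Lem:Open} explains the loss. A
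pair which cannot align its signals directly must place their difference in the
spare block, and this block carries no sums.

To see how the scheme of Section \ref{Sec:LBK} works, take single-antenna
users, $N=2$, and $\mb B=[\mb b_1\cdots\mb b_K]$. Consider the slot with
$\mathcal{I}_t=\{1,2\}$, and write $p_a=\mb p_a\mb v_t$ and
$q_a=\mb q_a\mb v_t$. The channel vectors are $\mb h_1=\mb b_1$,
$\mb h_2=\mb b_2+\frac12\mb h_1$, $\mb h_3=\mb b_3+\frac12\mb h_2$, and
$\mb h_a=\mb b_a$ for $a>3$. The relay receives
\begin{align*}
\sum_a\mb b_ap_a+\tfrac12\mb h_1(q_1+p_2)+\tfrac12\mb h_2(q_2+p_3).
\end{align*}
It already knows the first term, so both of its dimensions yield sums, although
no two users have parallel channels. Learning the first term costs $N$ slots,
and this cost is shared by $\bar M$ slots of the above kind. With $K=100$
single-antenna users and $N=10$, the scheme achieves more than $18.1$ DoF. The
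scheme of \cite{LT2} achieves at most $12$, and no scheme can exceed $20$.

The same scheme applies to the multi-pair relay channel, in which $K$ users
with $M$ antennas each form $K/2$ pairs. We only have to let $\sigma$ swap the
antennas of partners. For $N=\beta M$ with $\beta\in\{2,4,\dots,K-2\}$, it
achieves $2KN/(K+\beta)$ DoF, which equals the upper bound in
\cite[Theorem 2]{LT1}. Among these ratios, that bound was shown there to be
tight only for $\beta=2$ and $\beta=K-2$.

Two questions remain open. For $K=4$, Theorem \ref{Thm:4} describes only the
part of the DoF region with $d_{jk}=d_{kj}$. For $K\geq5$, the exact sum-DoF is
not determined in general. The two sides of \eqref{Eq:K} always differ by a
factor of at most $3/2$. If $\bar M=M_\Sigma$, the factor is also at most
$\frac{1+\sqrt2}{2}\big(1+\frac12\sqrt{M_1/N}\big)$, because
$\frac{1+\alpha}{1+\alpha^2}\leq\frac{1+\sqrt2}{2}$. This is about $1.21$ when
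the relay has many more antennas than any user.

\end{document}
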